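\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\ass}[1]{\stackrel{#1}{\longleftrightarrow}}
\newcommand{\amp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Completeness of the matrix KP and KdV hierarchies]
{Integrability and completeness of the matrix KP and $N$-th KdV hierarchies}
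\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the matrix KP hierarchy satisfies the Lenard-Magri recursion for its Dirac reduced non-local bi-Poisson structure, as expected by De Sole, Kac and Valeri. We then prove that the matrix KP and the matrix $N$-th KdV hierarchies are complete: for each of their non-linear equations we find all polynomial symmetries and integrals of motion. In the $N$-th KdV case we also show that every Poisson structure preserved by such an equation is obtained from the first Adler-Gelfand-Dickey structure by applying a rational function of the recursion operator. For matrices of size at least $2$, only the multiples of the first structure are local.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A monic differential or pseudodifferential operator $L$ of order $N$ gives rise to the commuting Lax equations $dL/dt_j=[(L^{j/N})_+,L]$, whose integrals of motion include the residues of the fractional powers of $L$. For scalar $L$ the Hamiltonian theory of these equations goes back to \cite{GD76,Adl79}, and it rests on the two Adler-Gelfand-Dickey (AGD) Poisson structures $K$ and $H$. The flows and the integrals of motion survive when the coefficients of $L$ are $m\times m$ matrices, see \cite{Wil79}. However, once the coefficient of $\partial^{N-1}$ is set to zero, $H$ has to be replaced by its Dirac reduction $H^D$, which is non-local for $m\geq2$, \cite{Bil95,OS98}.

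De Sole, Kac and Valeri \cite{DSKV15a} constructed the pair $(H^D,K)$ for all $N$ and $m$. They proved that the matrix $N$-th KdV hierarchy satisfies the Lenard-Magri recursion for this pair, and is therefore an integrable bi-Hamiltonian hierarchy. Their proof, like those in \cite{DSKV14}, uses the singular degree of \cite{CDSK15}, which requires finitely many variables. They left the corresponding statement for the matrix KP hierarchy as an expectation. (See \cite{DSKV15b} for the Lenard-Magri scheme over free associative algebras.)

Integrability says that an equation has infinitely many symmetries and integrals of motion, but it does not say that all of them have been found. For the scalar KdV equation this stronger property is classical, \cite{KMGZ70,IS79}. For equations in one unknown, commutative or not, symmetries were classified by the symbolic method in \cite{SW98,OW00}. We know of no such result for general $N$ and $m$. Here the leading coefficient of the equation has multiple eigenvalues, and it is degenerate when $j$ and $N$ are not coprime. Moreover, a symmetry is an arbitrary differential polynomial in the matrix entries, not necessarily built from matrix products.

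In this paper we settle both questions. In Theorem \ref{thm:LM} we prove the Lenard-Magri recursion for $(H^D,K)$ in the matrix KP case. This is the easier part, and it is done by writing down a fractional decomposition of $H^D$.

Our main results concern a single non-linear equation, given by any finite linear combination of the Lax flows, for arbitrary $N$ and $m$. Theorem \ref{thm:sym} says that its symmetries are spanned by the Lax flows, the conjugations by constant matrices, and an explicit space of changes of the spectral parameter. Theorem \ref{thm:int} says that its integrals of motion are spanned by the constants, the traces of the residues of the powers $L^{j/N}$, and the entries of the coefficient of $\partial^{N-2}$ in $L$. Both theorems hold for the KP and for the $N$-th KdV hierarchy. For the latter, Theorem \ref{thm:poi} says that the rational operators preserved by the equation are exactly the operators $\phi(H^DK^{-1})K$, where $\phi$ is a rational function, and it determines which of them are local. In particular, for $m\geq2$ no choice of a second Poisson structure can avoid non-locality. (For the scalar KdV equation the non-local terms of the higher structures were computed in \cite{EOR93,MN01}.)

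The tools are set up in Section \ref{sec:tools}. We linearize the equation at an operator with constant coefficients, which in the KdV case is taken generic in order to remove the degeneracies mentioned above. A non-resonance argument, in the spirit of \cite{ZS80,SW98}, shows that a symmetry vanishing at this operator is determined by its linear part. The linear part is then found from the poles of formal multi-soliton solutions. These solutions come from the trace method of \cite{OW83}, see \cite{Pan01,DMH05} for the non-commutative case. The idea of reading locality from their residues is borrowed from the theory of form factors, \cite{Smi92,BBS97}.

\section{Preliminaries}

\subsection{The matrix hierarchies}

The base field $\F$ is algebraically closed of characteristic $0$. We fix $m\geq1$ and let $\mc M=\Mat_{m\times m}\F$. We consider the operator
$$
L=\partial^N\one+\sum_{i\in I}U_i\partial^{-i-1},\qquad U_i=(u_{i,ab})_{a,b=1}^m,\qquad U:=U_{-N+1},
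$$
in two cases.
\begin{itemize}
\item The \emph{KdV case}: $N\geq2$, $I=\{-N+1,\dots,-1\}$, and $\mc J=\{j\geq1: N\nmid j\}$.
\item The \emph{KP case}: $N\geq1$, $I=\{i\in\mathbb Z: i>-N\}$, and $\mc J=\{j\geq1\}$.
\end{itemize}
Let $\mc W$ be the algebra of differential polynomials in the variables $u_{i,ab}$, indexed by $\mc I=I\times\{1,\dots,m\}^2$, and let $\mc K$ be its field of fractions. In \cite{DSKV15a} these algebras are called $\mc W_{N,m}$ and $\mc W^\infty_{N,m}$. We give $\partial$ \emph{weight} $1$ and $U_i$ weight $N+i+1$.

A \emph{vector field} is a derivation of $\mc W$ commuting with $\partial$. It acts on operators coefficientwise, and it is determined by its value on $L$. For $j\geq1$ let
$$
D_j(L)=[(L^{j/N})_+,L],\qquad h_j=\frac Nj\tr\res L^{j/N}.
$$
The vector fields $D_j$ commute, they annihilate the functionals $\tint h_i\in\mc W/\partial\mc W$, and $D_j=0$ for $j\notin\mc J$. We denote their span by $\mf a$. Since $D_j(L)=[L,(L^{j/N})_-]$, we have
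\begin{equation}\label{eq:DU}
D_j(U)=N\partial\res L^{j/N}.
\end{equation}

\subsection{The reduced AGD bi-Poisson structure}

We recall some facts from \cite{DSKV15a}. Identify $P\in\mc W^{\mc I}$ with $\sum_{i\in I}P_i\partial^{-i-1}$, and $F\in\mc W^{\oplus\mc I}$ with a finite sum $\sum_{i\in I}\partial^i\circ F_i$, in such a way that their pairing is $\tint\tr\res PF$. The variational derivative $\delta h_j$ is obtained from $L^{j/N-1}=\sum_i\partial^i\circ F_i$ by dropping the terms with $i\notin I$. The Adler map and the first AGD structure are
$$
A^{(L)}(F)=(LF)_+L-L(FL)_+,\qquad K(F)=[L,F]_++[F_+,L].
$$
We have $A^{(L+c)}=A^{(L)}+cK$ for $c\in\F$, and
\begin{equation}\label{eq:K}
K\delta h_{j+N}=D_j(L)\quad(j\geq1),\qquad K\delta h_j=0\quad(1\leq j\leq N).
\end{equation}
In the KdV case $K$ is block triangular, with $N\partial$ on the diagonal, because
\begin{equation}\label{eq:tri}
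K(\partial^i\circ F_i)=NF_i'\partial^{N+i-1}+\text{lower order terms},\qquad i\in I.
\end{equation}

For an $m\times m$ matrix $G$ we have
\begin{equation}\label{eq:top}
A^{(L)}(F+\partial^{-N}\circ G)=A^{(L)}(F)+[G,L]
=\big(\res[F,L]-NG'\big)\partial^{N-1}+\text{lower order terms}.
\end{equation}
The Dirac reduction $H^D$ is obtained by eliminating $G$ through the condition that the coefficient of $\partial^{N-1}$ vanish. The trace of the residue of a commutator is a total derivative. Hence $\frac1N\res[F,L]=\beta(F)+\partial\tau(F)\one$, where $\beta$ and $\tau$ are differential operators and $\beta$ takes traceless values. If $\pi$ deletes the term $\partial^{N-1}$, we get
\begin{equation}\label{eq:HD}
H^D=H_0+\alpha\circ\partial^{-1}\circ\beta,\qquad
H_0(F)=\pi\big(A^{(L)}(F)+[\tau(F),L]\big),\qquad \alpha(G)=\pi[G,L].
\end{equation}
Write $\beta=(\beta_1,\beta_2)$, where $\beta_1$ consists of the $m^2$ columns corresponding to $U$. Then
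\begin{equation}\label{eq:beta}
\beta_1=\tfrac1N[\,\cdot\,,U]+\partial\circ(\text{a differential operator}).
\end{equation}

A vector field $D$ with Frechet derivative $\mc D(\partial)$ \emph{preserves} a matrix pseudodifferential operator $\Pi$ if
$$
D(\Pi)=\mc D\circ\Pi+\Pi\circ\mc D^*,
$$
that is, if $D$ is a derivation of the $\lambda$-bracket defined by $\Pi$. By the Jacobi identity, a local Poisson structure is preserved by its Hamiltonian vector fields. Before the reduction, $D_j$ is Hamiltonian for both AGD structures and annihilates the constraints. So $D_j$ preserves $K$ and $H^D$.

\subsection{The association relation}

\begin{definition}
Let $X$ be an $\mc I\times\mc I$ matrix over $\mc W((\partial^{-1}))$. A \emph{fractional decomposition} $X=AB^{-1}$ is given by matrices $A,B$ over $\mc W[\partial]$ such that $A=XB$, where $B$ is column-finite and has a column-finite inverse over $\mc K((\partial^{-1}))$. We write $F\ass{X}P$ if $F=B\widetilde F$ and $P=A\widetilde F$ for some such decomposition and some $\widetilde F\in\mc K^{\oplus\mc I}$.
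\end{definition}

For finite $\mc I$ this is the definition of \cite{DSK13} used in \cite{DSKV15a}. For infinite $\mc I$, column-finiteness just means that $B$ acts on $\mc K^{\oplus\mc I}$.

\section{The Lenard-Magri scheme for the matrix KP hierarchy}

\begin{theorem}\label{thm:LM}
In both the KP and the KdV case we have, for every $j\geq1$,
$$
\delta h_j\ass{H^D}D_j(L)\ass{K}\delta h_{j+N}.
$$
Hence the matrix KP hierarchy is an integrable bi-Hamiltonian hierarchy for the pair $(H^D,K)$ on $\mc W^\infty_{N,m}$, for all $N,m\geq1$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem:bezout}
There is an invertible matrix over $\mc K[\partial]$, of size $m^2+(m^2-1)$, such that
$$
(\beta_1,\,-\partial)\begin{pmatrix}B_1&Q_1\\E_1&Q_2\end{pmatrix}=(0,\,\one).
$$
Its $m^2\times m^2$ block $B_1$ is invertible over $\mc K((\partial^{-1}))$.
\end{lemma}
\begin{proof}
View $(\beta_1,-\partial)$ as a map of free right $\mc K[\partial]$-modules. We have $\mc K[\partial]/\partial\mc K[\partial]\simeq\mc K$, with $\partial$ acting by $a\mapsto-a'$. By \eqref{eq:beta}, the cokernel of our map is a quotient of $\mf{sl}_m(\mc K)$ in which all $[E_{ab},U]$ vanish, where the $E_{ab}$ are the matrix units. Then all $[E_{ab},U']$ vanish too. A matrix orthogonal to these elements for the trace form commutes with the two generic matrices $U$ and $U'$, so it is scalar. Thus the cokernel is zero.

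Since $\mc K[\partial]$ is a principal ideal domain, the kernel is a free direct summand of rank $m^2$. A basis of the kernel and a right inverse of the map form the required matrix. If $B_1v=0$ for a vector $v$ over the skew field $\mc K((\partial^{-1}))$, then $\partial E_1v=\beta_1B_1v=0$. So $E_1v=0$, and $v=0$.
\end{proof}

\begin{lemma}\label{lem:assoc}
If $F\in\mc W^{\oplus\mc I}$ and $G\in\mf{sl}_m(\mc W)$ satisfy $\beta(F)=G'$, then $F\ass{H^D}H_0(F)+\alpha(G)$.
\end{lemma}
\begin{proof}
Let
$$
B=\begin{pmatrix}B_1&-Q_1\beta_2\\0&\one\end{pmatrix},\qquad E=(E_1,\,-Q_2\beta_2),\qquad A=H_0B+\alpha E.
$$
The matrix $B$ and its inverse are column-finite. By Lemma \ref{lem:bezout} we have $\beta B=\partial E$, so $A=H^DB$.

Split $F=(F^1,F^2)$ in the same way as $\beta$. The vector $(F^1+Q_1\beta_2F^2,\,G+Q_2\beta_2F^2)$ is annihilated by $(\beta_1,-\partial)$. By Lemma \ref{lem:bezout} it equals $(B_1x,E_1x)$ for some $x\in\mc K^{m^2}$. Then $\widetilde F=(x,F^2)$ satisfies $B\widetilde F=F$ and $E\widetilde F=G$, so that $A\widetilde F=H_0(F)+\alpha(G)$.

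It remains to clear denominators. Compose each column of $B$ and $E$ on the right with a high power of a common denominator of its coefficients, and divide the corresponding entry of $\widetilde F$ by this power.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LM}]
Let $L^{j/N-1}=\sum_i\partial^i\circ F_i$, $F=\delta h_j$ and $G=F_{-N}$. The Adler map kills the terms with $i<-N$, and in the KdV case also those with $i\geq0$. Hence
$$
A^{(L)}(F)+[G,L]=A^{(L)}(L^{j/N-1})=D_j(L).
$$
The right hand side has order at most $N-2$, so \eqref{eq:top} gives $G'=\beta(F)+\partial\tau(F)\one$. Therefore the traceless part $G_0$ of $G$ satisfies $\beta(F)=G_0'$, and $G-G_0-\tau(F)\one$ is a constant scalar. It follows that $H_0(F)+\alpha(G_0)=D_j(L)$, and Lemma \ref{lem:assoc} gives the first relation. The second is \eqref{eq:K}.

In the KP case $\delta h_j$ has leading term $\partial^{j-N}$, so the $\tint h_j$ are linearly independent. So are the $D_j$, since $D_j(\tr U)=jh_j'$ by \eqref{eq:DU}.
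\end{proof}

\section{Linearization at a constant operator and formal solitons}\label{sec:tools}

For the rest of the paper we fix a non-linear equation $dL/dt=D(L)$ of the hierarchy:
\begin{equation}\label{eq:D}
D=\sum_{j\in\mc J,\ j\leq k}c_jD_j,\qquad k\in\mc J,\quad k\geq2,\quad c_j\in\F,\quad c_k=1.
\end{equation}
In the KP case, passing from $L$ to $L^{1/N}$ is a triangular change of generators of $\mc W$. It preserves the $D_j$, and it rescales $U$ and the $h_j$. So \emph{in all proofs we take $N=1$ in the KP case}.

\subsection{The dispersion relation}

In the KP case let $\Lambda(z)=z$, and let $\Sigma$ be the plane with coordinates $p,q$. In the KdV case let $\Lambda(z)=z^N+O(z^{N-2})$ be a scalar polynomial, to be chosen in Lemma \ref{lem:generic}, and let $\Sigma$ be the curve
$$
\frac{\Lambda(p)-\Lambda(q)}{p-q}=0.
$$
Every $g\in\F[z]$ can be written as $\sum_{j\geq0}g_j(\Lambda^{j/N})_+$, and we put $D_g=\sum_{j\geq1}g_jD_j$. Thus $D=D_b$, where $b=\sum_jc_j(\Lambda^{j/N})_+$. We use the notation
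$$
\xi=p-q,\qquad\omega=b(p)-b(q),\qquad\Delta g(z)=g(z+\xi)-g(z).
$$

We grade $\mc W$ by the \emph{degree} in the coefficients of $L-\Lambda(\partial)$ and their derivatives. Constant terms and linear parts always refer to this grading. Let $\mc T$ be the space of series $V(z)=\sum_{i\in I}V_iz^{-i-1}$ with $V_i\in\mc M$; we extend scalars when needed. A vector field $S$ has a constant term in $\mc T$, and its linear part has a symbol $S_1(\xi)\in\End\mc T$. The constant term of $D$ is zero, and we denote the symbol of its linear part by $\mc D_0(\xi)$.

To compute this symbol, let $L=\Lambda(\partial)+eV(\partial)$, where $e^2=0$ and $e'=\xi e$. Then $\sum_jc_j(L^{j/N})_+=b(\partial)+eC(\partial)$ for a matrix polynomial $C$, and
\begin{equation}\label{eq:lin}
\mc D_0(\xi)V=\Delta b\cdot V-\Delta\Lambda\cdot C.
\end{equation}
In particular $\mc D_0(0)=0$. For $\xi\neq0$ we see that $\mc D_0(\xi)V$ is the remainder of $\Delta b\cdot V$ modulo $\Delta\Lambda$ in the KdV case, and is $(\Delta b\cdot V)_-$ in the KP case. So, for $(p,q)\in\Sigma$ and $X\in\mc M$,
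$$
\mc D_0(\xi)(XV_{pq})=\omega XV_{pq},\qquad\text{where}\quad V_{pq}(z)=-\frac{\Delta\Lambda(z)}{z-q}.
$$

In the KdV case, $\Sigma$ has $N-1$ points over a generic value of $\xi$, and $\mc T$ is the direct sum of the corresponding spaces $\mc MV_{pq}$. The projection on $\mc MV_{pq}$ is, up to a factor, evaluation at $z=q$. By the \emph{block} of an endomorphism of $\mc T$ at $(p,q)$ we mean its diagonal block on $\mc MV_{pq}\simeq\mc M$. Let $z(\kappa)=\kappa+a_1\kappa^{-1}+a_2\kappa^{-2}+\cdots$ be the inverse of the series $\kappa=\Lambda(z)^{1/N}$. The branches of $\Sigma$ at infinity are $p=z(\kappa)$, $q=z(\zeta\kappa)$, where $\zeta^N=1$ and $\zeta\neq1$. On such a branch
\begin{equation}\label{eq:branch}
\xi=(1-\zeta)\kappa+\sum_{i\geq1}a_i(1-\zeta^{-i})\kappa^{-i},\qquad
\omega=\sum_jc_j(1-\zeta^j)\kappa^j+O(\kappa^{-1}).
\end{equation}
We call the branch \emph{primitive} if $\zeta$ has order $N$. In that case $\zeta^k\neq1$, so $\omega$ grows as $\xi^k$.

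\begin{lemma}\label{lem:generic}
In the KdV case one can choose $\Lambda$ so that $\Sigma$ is irreducible and $\omega$ takes distinct values at the $N-1$ points over a generic $\xi$.
\end{lemma}
\begin{proof}
This is clear for $N=2$, so let $N\geq3$. The coefficient of $z$ in $\Lambda$ enters the equation of $\Sigma$ as an additive constant. So $\Sigma$ is smooth for all but finitely many values of it, the other coefficients being fixed. Also, $\Sigma$ has degree $N-1$ and $N-1$ distinct points at infinity. Hence for a Zariski dense set of $\Lambda$ its projective closure is smooth, and therefore irreducible.

If $k=2$ then $\omega=\xi(p+q+c_1)$, and the second claim is clear. Let $k\geq3$, and put
$$
\gamma=\frac{1-\zeta^k}{(1-\zeta)^k},\qquad\mu_1=2-\zeta-\zeta^{-1},\qquad\mu_2=\mu_1(\zeta^{-1}-\zeta).
$$
By \eqref{eq:branch}, $(1-\zeta)\kappa=\xi-a_1\mu_1\xi^{-1}-a_2\mu_2\xi^{-2}+O(\xi^{-3})$. So the coefficients of $\xi^k$, $\xi^{k-2}$ and $\xi^{k-3}$ in $\omega$ are
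$$
\gamma,\qquad-k\gamma\mu_1a_1+\text{const},\qquad-k\gamma\mu_2a_2+(\text{an affine function of }a_1).
$$
Fix a primitive $\zeta$, so that $\gamma\neq0$. The pair $(\mu_1,\mu_2)$ determines $\zeta$. Moreover $-Na_1$ and $-Na_2$ are the coefficients of $z^{N-2}$ and $z^{N-3}$ in $\Lambda$. Hence, for $\Lambda$ in a non-empty open set, the expansion of $\omega$ on this branch differs from those on all other branches. If $\Sigma$ is irreducible, the characteristic polynomial of $\omega\in\F(\Sigma)$ over $\F(\xi)$ is a power of an irreducible polynomial. It has one simple root, so all its roots are simple.
\end{proof}

We fix such a $\Lambda$. Given points $(p_i,q_i)\in\Sigma$, we write $\xi_i,\omega_i$ for the values of $\xi,\omega$ at them, and $\xi_J,\omega_J$ for the sums of these values over a set $J$ of indices.

\begin{lemma}\label{lem:nonres}
Let $J=\{1,\dots,n\}$ with $n\geq2$.
\begin{enumerate}[(a)]
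\item In the KdV case, $\det(\omega_J-\mc D_0(\xi_J))$ is a non-zero element of $\F(\Sigma^n)$.
\item In the KP case, the polynomial $\xi_J$ does not divide $\omega_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, then $\omega_J$ is algebraic over $\F(\xi_J)$, so $d\omega_J\wedge d\xi_J=0$. This gives $d\omega_1/d\xi_1=d\omega_2/d\xi_2$, so $d\omega/d\xi$ is constant on $\Sigma$. That is false on a primitive branch. If (b) fails, put $p_i=q_i$ for $i>2$. We find that $b(p_1)+b(p_2)$ depends only on $p_1+p_2$, which is false since $\deg b\geq2$.
\end{proof}

\subsection{Variation of the constant operator}

In this subsection we are in the KdV case. For $T\in\mc T$, let $\dot{\mc D}_T(\xi)$ be the derivative of the symbol of $\mc D$, at $L=\Lambda(\partial)$, in the direction of the constant operator $T(\partial)$. Here and later, $\mf g\simeq\mf{sl}_m\oplus\mf{sl}_m$ denotes the Lie algebra of the operators $X\mapsto M_1X-XM_2$ with $M_1,M_2\in\mf{sl}_m$. It acts irreducibly on $\mc M$.

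\begin{lemma}\phantomsection\label{lem:variation}
\begin{enumerate}[(a)]
\item If $T\neq0$ and the block of $\dot{\mc D}_T$ vanishes identically on $\Sigma$, then $k<N$ and $T\in\F\one$.
\item At a generic point of $\Sigma$, only scalar operators commute with the blocks of all the $\dot{\mc D}_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivative of $b$ in the direction $T$ is $\dot b=\sum_jc_j\frac jN(T\Lambda^{j/N-1})_+$. The computation that gave \eqref{eq:lin} now gives
$$
\dot{\mc D}_T(\xi)V\equiv\dot b(z+\xi)V-V\dot b(z)-T(z+\xi)C+CT(z)\mod\Delta\Lambda.
$$
For $V=XV_{pq}$ we have $C=V(\Delta b-\omega)/\Delta\Lambda$. Evaluating at $z=q$, we find that the block is
$$
X\mapsto\widehat T(p)X-X\widehat T(q),\qquad\text{where}\quad\widehat T=\dot b-vT,\quad v=\frac{b'(p)-b'(q)}{\Lambda'(p)-\Lambda'(q)}.
$$
Let $T=Mz^t+\cdots$, with $M\neq0$ and $0\leq t\leq N-2$. On a primitive branch,
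$$
v=\frac kN\,\frac{1-\zeta^{k-1}}{1-\zeta^{-1}}\,p^{k-N}+O(p^{k-N-1}).
$$
If $t+k\geq N$, it follows that
\begin{equation}\label{eq:asympt}
\widehat T(p)\sim\frac kN\,\frac{\zeta^k-1}{\zeta-1}\,Mp^{t+k-N},\qquad\widehat T(q)\sim\zeta^{t+1}\widehat T(p).
\end{equation}
Since $\zeta^{t+1}\neq1$, the block does not vanish on $X=\one$. If $t+k<N$, then $\dot b=0$ and $v\neq0$. The block then vanishes only if $T(p)X=XT(q)$ for all $X$, which forces $t=0$ and $M\in\F\one$. This proves (a).

For $T=Mz^{N-2}$ with $M\in\mf{sl}_m$, the block is $(\gamma_1M,\gamma_2M)\in\mf g$, where the functions $\gamma_1,\gamma_2$ do not depend on $M$. By \eqref{eq:asympt} they are non-zero and distinct. Commutators of these blocks span the elements $(\gamma_1^2M,\gamma_2^2M)$. So the blocks generate $\mf g$, and (b) follows from Schur's lemma.
\end{proof}

\subsection{Formal solitons}

Take $n$ triples $x_i=(p_i,q_i;X_i)$ with $X_i\in\mc M$, where at first the $p_i,q_i$ are independent variables. Adjoin commuting elements $e_1,\dots,e_n$ with $e_i^2=0$. For $g\in\F[z]$ define a derivation $d_g$ by $d_ge_i=(g(p_i)-g(q_i))e_i$, and let $\partial=d_z$. Put
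\begin{equation}\label{eq:Psi}
\Psi(z)=\one+\sum
\frac{X_{i_1}\cdots X_{i_s}\,e_{i_1}\cdots e_{i_s}}{(p_{i_2}-q_{i_1})\cdots(p_{i_s}-q_{i_{s-1}})(z-q_{i_s})},
\qquad\mathbf L=\Psi(\partial)\Lambda(\partial)\Psi(\partial)^{-1},
\end{equation}
where the sum is over all non-empty words $i_1\dots i_s$ with distinct letters. For $f\in\mc W$, replace each $U_i$ by the coefficient of $\partial^{-i-1}$ in $\mathbf L$, and let $f\amp{x_1,\dots,x_n}$ be the coefficient of $e_1\cdots e_n$ in the result. It is linear in each $X_i$, and it becomes a polynomial after multiplication by $\prod_{i\neq j}(p_j-q_i)$. So it restricts to a rational function on $\Sigma^n$. We apply this notation to operators coefficientwise. For example, $L\amp{p,q;X}=XV_{pq}$ on $\Sigma$.

\begin{lemma}\label{lem:soliton}
The following statements hold on $\Sigma^n$, where $J=\{1,\dots,n\}$.
\begin{enumerate}[(a)]
\item $(Df)\amp{x_1,\dots,x_n}=\omega_Jf\amp{x_1,\dots,x_n}$.
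\item If the lowest non-zero component of $f$ has degree $n\geq1$, then $f\amp{x_1,\dots,x_n}\not\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the usual dressing argument. Consider the matrix rational functions $Y(z)$ whose only finite poles are simple poles at the $q_i$, with residues $Y(p_i)X_ie_i$. They form a left module over the matrices independent of $z$. This module contains $\Psi$, and it is stable under $d_g+g(z)$ for every $g$, in particular under $\partial+z$. If an element $Y$ of it vanishes at infinity, then $Y=\sum_iY(p_i)X_ie_i/(z-q_i)$, so $Y=0$ by nilpotency.

Let $M_g=(\Psi g(\partial)\Psi^{-1})_+$. The element $(d_g+g(z))\Psi(z)-M_g(z+\partial)\Psi(z)$ of our module vanishes at infinity. Hence $d_g\Psi+\Psi g(\partial)=M_g\Psi$, and $d_g\mathbf L=[M_g,\mathbf L]$. Now restrict to $\Sigma^n$. In the KdV case $d_\Lambda=0$, so $\mathbf L=M_\Lambda$ is a differential operator. In both cases $M_b=\sum_jc_j(\mathbf L^{j/N})_+$. Thus the substitution intertwines $D$ with $d_b$, which proves (a).

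In (b), $f\amp{x_1,\dots,x_n}$ is the polarization of the lowest component of $f$, evaluated on the $e_iX_iV_{p_iq_i}$. So it suffices to treat $n=1$. In the KdV case the $XV_{pq}$ span $\mc T$ for generic $\xi$. In the KP case $u^{(r)}_{i,ab}\amp{p,q;X}=-\xi^{r+1}q^iX_{ab}$, and these functions are linearly independent.
\end{proof}

For two generic points $(p,q)$ and $(r,s)$ of $\Sigma$, let $\theta=\Lambda'(r)/\Lambda'(s)$. For $M_1,M_2\in\mc M$ define $\rho(M_1,M_2)\in\End\mc M$ by
\begin{equation}\label{eq:rho}
\rho(M_1,M_2)Z=\Gamma(p)Z-Z\Gamma(q),\qquad\Gamma(z)=\frac{M_1}{z-r}-\frac{\theta M_2}{z-s}.
\end{equation}

\begin{lemma}\label{lem:residues}
Let $f\in\mc W$.
\begin{enumerate}[(a)]
\item If $p\neq q$ and $(p_2,q_2)\to(r,q)$, then
$$(p_2-r)\,f\amp{(p,r;X),(p_2,q_2;Y)}\to f\amp{p,q;XY}.$$
\item Let $(p_2,q_2)\to(s,r)$, along $\Sigma$ in the KdV case and along the line $p_2-s=q_2-r$ in the KP case. Then
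$$(p_2-s)\,f\amp{(r,s;X),(p_2,q_2;Y),(p,q;Z)}\to f\amp{p,q;\rho(XY,YX)Z}.$$
\end{enumerate}
Here a limit means the value of a rational function at a point where it is regular.
\end{lemma}
\begin{proof}
The denominator $p_2-q_1$ occurs in \eqref{eq:Psi} only for the words in which $1$ is immediately followed by $2$. The corresponding terms are divisible by $e_1e_2$, so they annihilate every term containing $e_1$ or $e_2$. The same holds for $p_1-q_2$. Hence
$$
f\amp{x_1,\dots,x_n}=\frac{f_{12}}{p_2-q_1}+\frac{f_{21}}{p_1-q_2}+f_0,
$$
where $f_{12},f_{21},f_0$ are free of these two denominators. At $p_2=q_1$ we have $(e_1e_2)'=(p_1-q_2)e_1e_2$, and the subword $12$ behaves as a single letter. Therefore
$$
f_{12}\big|_{p_2=q_1}=f\amp{(p_1,q_2;X_1X_2),x_3,\dots,x_n},
$$
and symmetrically for $f_{21}$. This proves (a).

In (b) we have $(p_2-s)/(q_2-r)\to\theta$, so the limit is
$$
f\amp{(r,r;XY),(p,q;Z)}-\theta f\amp{(s,s;YX),(p,q;Z)}.
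$$
For the two triples $(r,r;M)$ and $(p,q;Z)$, partial fractions give
$$
\Psi(z)=\Big(\one+\frac{e_2}{z-q}\Big(Z+e_1\frac{MZ}{p-r}-e_1\frac{ZM}{q-r}\Big)\Big)\Big(\one+\frac{e_1M}{z-r}\Big).
$$
Here $e_1'=0$, so the second factor commutes with $\Lambda(\partial)$ and does not affect $\mathbf L$. Thus
$$f\amp{(r,r;M),(p,q;Z)}=f\Big\langle p,q;\frac{MZ}{p-r}-\frac{ZM}{q-r}\Big\rangle,$$
and (b) follows.
\end{proof}

\section{Symmetries of the matrix hierarchies}

A \emph{symmetry} of $D$ is a vector field commuting with $D$. The conjugations $\ad_M(L)=[M,L]$, where $M\in\mf{sl}_m$, are symmetries. Further symmetries come from changes of the spectral parameter.

In the KdV case let $\Theta(L)=\one$. Then $[\Theta,D_j]=\frac jND_{j-N}$, where $D_i=0$ for $i\leq0$. We let $\mf t_k=\F\Theta$ if $k<N$, and $\mf t_k=0$ if $k>N$.

In the KP case, for $T\in z^{-1}\F[[z^{-1}]]$ let $\Theta_T(L^{1/N})=T(L^{1/N})$. For $N=1$, evaluating both sides on $L$ shows that
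\begin{equation}\label{eq:Theta}
[\Theta_T,D_g]=D_{(g'T)_+}.
\end{equation}
We let $\mf t_k=\{\Theta_T: T\in z^{1-k}\F[[z^{-1}]]\}$. In both cases $\mf t_k$ commutes with $D$.

\begin{theorem}\label{thm:sym}
For all $N$ and $m$, in both the KdV and the KP case, the space of symmetries of the vector field \eqref{eq:D} is
$$\mf a\oplus\{\ad_M: M\in\mf{sl}_m\}\oplus\mf t_k.$$
\end{theorem}

The sum is direct, as one sees from constant terms and weights. We have to show that it contains every symmetry.

\subsection{Symmetries without constant term}

In this subsection $S$ is a symmetry with zero constant term. Then $S_1(\xi)$ commutes with $\mc D_0(\xi)$.

The \emph{companions} of a generic point $(p,q)\in\Sigma$ are the points $(\tilde p,\tilde q)\in\Sigma$ with the same $\xi$ and $\omega$. We regard their coordinates as algebraic functions of $(p,q)$. The $\omega$-eigenspace of $\mc D_0(\xi)$ is the direct sum of the spaces $\mc MV_{\tilde p\tilde q}$. Indeed, in the KdV case $(p,q)$ is its own only companion, by Lemma \ref{lem:generic}. In the KP case the eigenspace consists of the proper fractions with denominator $\Delta b(z)-\omega$, and the $\tilde q$ are the $k-1$ simple roots of this polynomial. Note that they are integral over $\F[p,q]$, since $(\Delta b-\omega)/\xi$ has leading coefficient $k$.

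Hence there are algebraic functions $\sigma_{pq}^{\tilde q}$, with values in $\End\mc M$, such that
\begin{equation}\label{eq:sigma}
(SL)\amp{p,q;X}=S_1(\xi)(XV_{pq})=\sum_{(\tilde p,\tilde q)}L\amp{\tilde p,\tilde q;\sigma_{pq}^{\tilde q}X}.
\end{equation}
For a function of $x_1,\dots,x_n$, let $\sigma_i$ be the operation of substituting $(\tilde p_i,\tilde q_i;\sigma_{p_iq_i}^{\tilde q_i}X_i)$ for $x_i$ and summing over the companions of $(p_i,q_i)$.

\begin{lemma}\label{lem:additive}
For every $n\geq1$ we have on $\Sigma^n$
\begin{equation}\label{eq:additive}
(SL)\amp{x_1,\dots,x_n}=\sum_{i=1}^n\sigma_iL\amp{x_1,\dots,x_n}.
\end{equation}
\end{lemma}
\begin{proof}
Write $x_J=(x_i)_{i\in J}$. Splitting $D(L)$ by degree and using Lemma \ref{lem:soliton}(a), we get a system of equations
$$
(\omega_J-\mc D_0(\xi_J))L\amp{x_J}=\sum_{s\geq2}\ \sum_{J=J_1\sqcup\dots\sqcup J_s}
\mc P_s(\xi_{J_1},\dots,\xi_{J_s})\big(L\amp{x_{J_1}},\dots,L\amp{x_{J_s}}\big),
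$$
where the $J_l$ are non-empty, and the $\mc P_s$ are multilinear maps depending polynomially on the $\xi_{J_l}$.

The family $(SL)\amp{x_J}$ solves the linearization of this system, because $D(SL)=S(DL)$. So does the family $\sum_{i\in J}\sigma_iL\amp{x_J}$. Indeed, $\sigma_i$ commutes with multiplication by every $\xi_j$ and $\omega_j$, and in each term it acts on just one argument of $\mc P_s$. The two families agree for $|J|=1$.

Let $n\geq2$ and $J=\{1,\dots,n\}$. By induction, the difference $V$ of the two sides of \eqref{eq:additive} satisfies $\mc D_0(\xi_J)V=\omega_JV$. In the KdV case $V=0$ by Lemma \ref{lem:nonres}(a).

In the KP case, extend the order of vanishing along $\xi_J=0$ to a discrete valuation of the field generated by the $p_i,q_i$ and their companions. Up to one common denominator, all coefficients of $V$ are polynomials in these elements. So their valuations are bounded below. If $V\neq0$, multiplication by $\omega_J$ preserves the minimal valuation, by Lemma \ref{lem:nonres}(b). But $\mc D_0(\xi_J)$ is divisible by $\xi_J$ and increases it. Hence $V=0$.
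\end{proof}

\begin{lemma}\label{lem:diagonal}
We have $\sigma_{pq}^{\tilde q}=0$ for $\tilde q\neq q$.
\end{lemma}
\begin{proof}
Only the KP case needs proof. There $\mathbf L=\partial-(\partial\Psi)\Psi^{-1}$, where $\partial\Psi$ is the coefficientwise derivative, so
$$
L\amp{x_1,x_2}=-(\xi_1+\xi_2)\Big(\frac{X_1X_2}{(p_2-q_1)(z-q_2)}+\frac{X_2X_1}{(p_1-q_2)(z-q_1)}\Big)+\cdots,
$$
where the dots denote a series in $z^{-1}$ with polynomial coefficients. Multiply \eqref{eq:additive} for $n=2$ by $z-q_1$, and take the coefficient of $z^{-1}$. This kills the terms of $\sigma_2L\amp{x_1,x_2}$ with denominators $p_1-\tilde q_2$. We find that
\begin{equation}\label{eq:poles}
(\xi_1+\xi_2)(q_2-q_1)\sum_{\tilde q_1}\frac{(\sigma_{p_1q_1}^{\tilde q_1}X_1)X_2}{p_2-\tilde q_1}
\end{equation}
is a polynomial in the coordinates of the companions of the two points, the entries of the $\sigma$'s, and the inverses of the elements $p_1-q_2$, $\tilde p_1-q_2$ and $\tilde p_2-q_1$.

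Fix $\tilde q_1\neq q_1$. The equation $b(\tilde q_1+\xi_1)-b(\tilde q_1)=b(q_1+\xi_1)-b(q_1)$ is a non-trivial polynomial equation for $\xi_1$, with leading term $k(\tilde q_1-q_1)\xi_1^{k-1}$. Hence $q_1,\tilde q_1,q_2$ are algebraically independent.

Now specialize $p_2$ to $\tilde q_1$, keeping $p_1,q_1,q_2$ generic. The point $(p_2,q_2)$ stays generic in the plane, so its companions and its $\sigma$'s stay finite. Moreover each $\tilde p_2$ is algebraic over $\F(\tilde q_1,q_2)$, so it differs from $q_1$. Thus \eqref{eq:poles} has no pole at $p_2=\tilde q_1$, which means that $\sigma_{p_1q_1}^{\tilde q_1}=0$.
\end{proof}

We now write $\sigma_{pq}=\sigma_{pq}^q$. It is a rational function on $\Sigma$.

\begin{lemma}\label{lem:form}
There are $M\in\mf{sl}_m$ and $g\in\F[z]$ such that $\sigma_{pq}X=[M,X]+(g(p)-g(q))X$.
\end{lemma}
\begin{proof}
Fix a general point $(r,s)\in\Sigma$. Applying Lemma \ref{lem:residues}(b) to both sides of \eqref{eq:additive} for $n=3$, we get
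\begin{equation}\label{eq:three}
[\sigma_{pq},\rho(XY,YX)]=\rho\big((\sigma_{rs}X)Y+X\sigma_{sr}Y,\ Y\sigma_{rs}X+(\sigma_{sr}Y)X\big).
\end{equation}
The span of the pairs $(XY,YX)$ is invariant under conjugation, and it contains $(E_{ab},0)$ and $(0,E_{ab})$ for $a\neq b$. So it contains $\mf{sl}_m\oplus\mf{sl}_m$, which $\rho$ maps onto $\mf g$ because $p\neq q$ and $r\neq s$. The values of $\rho$ lie in $\mf g\oplus\F$, and a commutator has trace zero. Hence $\sigma_{pq}$ normalizes $\mf g$. All derivations of $\mf g$ are inner and $\mc M$ is irreducible, so
$$
\sigma_{pq}X=A_{pq}X-XB_{pq}+\nu(p,q)X,
$$
where $A,B,\nu$ are rational functions on $\Sigma$, with $A,B$ traceless and $\nu$ scalar.

For $M_0\in\mf{sl}_m$, equation \eqref{eq:three} gives $[\sigma_{pq},\rho(M_0,0)]=\rho(M_1,M_2)$, with $M_1,M_2$ independent of $(p,q)$. We may replace $M_1,M_2$ by their traceless parts. By \eqref{eq:rho},
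$$
[A_{pq},M_0]=M_1-\theta\,\frac{p-r}{p-s}\,M_2,\qquad[B_{pq},M_0]=M_1-\theta\,\frac{q-r}{q-s}\,M_2.
$$
Since $s$ is general, $A$ has no pole along $p=s$. So $M_2=0$. As $M_0$ is arbitrary, $A_{pq}=B_{pq}$ is a constant matrix $M$.

It remains to find $\nu$. In the KP case, and in the KdV case with $N\geq3$, Lemma \ref{lem:residues}(a) applied to \eqref{eq:additive} for $n=2$ gives
\begin{equation}\label{eq:cocycle}
\nu(p,q)=\nu(p,r)+\nu(r,q).
\end{equation}
In the KdV case $p,r,q$ are here any three distinct points of a generic fiber of $\Lambda$. Exchanging $r$ and $q$ in \eqref{eq:cocycle}, we see that $\nu$ is antisymmetric. In the KdV case with $N=2$, antisymmetry follows from \eqref{eq:three} with $X=Y=\one$, since there $\rho(\one,\one)=4p/(p^2-r^2)\neq0$.

By \eqref{eq:sigma} we have $S_1(\xi)V_{pq}=\nu(p,q)V_{pq}$. In the KP case the coefficient of $z^{-1}$ shows that $\nu$ is a polynomial, and $g(p)=\nu(p,0)$ has the required property. In the KdV case let
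$$g(p)=\frac1N\sum_{r\neq p,\ \Lambda(r)=\Lambda(p)}\nu(p,r)\ \in\F(p).$$
By \eqref{eq:cocycle} and antisymmetry, $\nu(p,q)=g(p)-g(q)$. Being an eigenvalue of the polynomial matrix $S_1(\xi)$, the function $\nu$ is integral over $\F[\xi]$. Since $\xi$ is integral over $\F[p]$, so are $\nu$ and $g$. Hence $g$ is a polynomial.
\end{proof}

\begin{proposition}\label{prop:noconst}
A symmetry without constant term has the form $D_g+\ad_M$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:diagonal} and \ref{lem:form}, after subtracting $D_g+\ad_M$ we may assume that all the $\sigma$'s vanish. Then $S=0$ by Lemmas \ref{lem:additive} and \ref{lem:soliton}(b).
\end{proof}

\subsection{The constant term}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $S$ be a symmetry with constant term $T\in\mc T$. By Proposition \ref{prop:noconst}, it suffices to show that $T$ is the constant term of an element of $\mf t_k$.

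In the KdV case, the linear part of the equation $[S,D]=0$ is $\dot{\mc D}_T(\xi)=[S_1(\xi),\mc D_0(\xi)]$. The blocks of the right hand side vanish, so Lemma \ref{lem:variation}(a) applies.

In the KP case write $T=\sum_{i\geq0}T_iz^{-i-1}$. The linear parts of the elements of $\mf a$ vanish at $\xi=0$. So the symmetry $[S,D_2]$ has no constant term, and therefore
$$[S,D_2]=D_g+\ad_M.$$
Apply this to $U_i$, set all derivatives of the variables equal to zero, and take the linear part. Modulo derivatives, $D_2(U_i)=2[U_0,U_i]$ and $D_g(U_i)$ has no linear part. Hence
$$
2[T_0,U_i]+2[U_0,T_i]=[M,U_i],\qquad i\geq0.
$$
For $i=0$ this gives $M=0$. For $i\geq1$ it then shows that $T_0$ and $T_i$ are scalar.

So $\Theta_T$ is defined, and $\widetilde S=S-\Theta_T$ has no constant term. By \eqref{eq:Theta},
$$[\widetilde S,D_2]=D_g,\qquad[\widetilde S,D]=-D_w,\qquad\text{where } w=(b'T)_+,\quad\deg w\leq k-2.$$
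Identify the degree $1$ part of $\mc W$ with $\F[p,q]^{m^2}$, by sending $u_{i,ab}^{(r)}$ to $\xi^rq^i$ in position $(a,b)$. The linear part of $D_g$ becomes multiplication by $g(p)-g(q)$, for every $g$. The linear part $s$ of $\widetilde S$ thus satisfies $[s,p-q]=0$ and $[s,p^2-q^2]=g(p)-g(q)$. So $[s,p]=[s,q]$ is multiplication by the polynomial $y=\frac{g(p)-g(q)}{2(p-q)}$. It follows that
$$
y\cdot(b'(p)-b'(q))=[s,b(p)-b(q)]=w(q)-w(p).
$$
Since $\deg b'=k-1>\deg w$, both sides vanish. Thus $w$ is constant, which means that $\Theta_T\in\mf t_k$.
\end{proof}

\subsection{Symmetries with rational coefficients}

\begin{proposition}
In the KdV case, every derivation $S$ of $\mc K$ over $\F$ commuting with $\partial$ and $D$ is one of the symmetries of Theorem \ref{thm:sym}.
\end{proposition}
\begin{proof}
Expand $S(L)=\sum_{n\geq n_0}P_n$, where the entries of $P_n$ are homogeneous rational functions of degree $n$. It suffices to show that each $P_n$ is polynomial. Indeed, the proof of Theorem \ref{thm:sym} in the KdV case applies without change when $S(L)$ is a formal sum of homogeneous polynomials.

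Let $D^0$ be the degree preserving part of $D$, and assume that $P_i$ is polynomial for $i<n$. The degree $n$ part of $D(SL)=\mc D(SL)$ shows that $(D^0-\mc D_0(\partial))P_n$ is polynomial. Hence so is $\chi(\partial,D^0)P_n$, where $\chi(x,y)=\det(y-\mc D_0(x))$.

Suppose that an irreducible homogeneous $f\in\mc W$ divides the denominator of an entry of $P_n$. Looking at the pole of highest order, we see that $f$ divides $\chi^{\rm top}(\partial f,D^0f)$, where $\chi^{\rm top}$ is the homogeneous part of $\chi$ of top degree. Factoring $\chi^{\rm top}$ into linear forms and comparing degrees, we get $(\lambda_1\partial+\lambda_2D^0)f=\lambda_3f$ with $\lambda_i\in\F$ and $(\lambda_1,\lambda_2)\neq0$. By Lemma \ref{lem:soliton}, $\lambda_1\xi+\lambda_2\omega$ is then constant on $\Sigma$. This is false on a primitive branch.
\end{proof}

\section{Integrals of motion}

\begin{theorem}\label{thm:int}
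For all $N$ and $m$, in both the KdV and the KP case, the space of all $\tint f\in\mc W/\partial\mc W$ with $\tint Df=0$ is spanned by
$$\tint1,\qquad\tint h_j\quad(j\in\mc J),\qquad\tint\tr(MU)\quad(M\in\mf{sl}_m).$$
\end{theorem}

These functionals are conserved; for the last family this follows from \eqref{eq:DU}. For the converse we need one lemma in each case.

\begin{lemma}\label{lem:casimir}
In the KdV case, the kernel of $K$ on $\mc W^{\oplus\mc I}$ is spanned by $\delta h_1,\dots,\delta h_{N-1}$ and the elements $\delta\tr(MU)$, $M\in\mf{sl}_m$.
\end{lemma}
\begin{proof}
Let $F=\sum_{i\leq l}\partial^i\circ F_i$ lie in the kernel, with $l\in I$. By \eqref{eq:tri}, $F_l$ is constant. If $l=-N+1$, then $F=\delta\tr(F_lU)$, and we are done since $h_1=\tr U$. Otherwise the coefficient of $\partial^{N+l-2}$ in $K(F)$ gives $NF_{l-1}'+[U,F_l]=0$. Setting all derivatives equal to zero, we see that $F_l$ is scalar. Subtract $F_l\,\delta h_{N+l}$ from $F$ and use induction on $l$.
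\end{proof}

\begin{lemma}\label{lem:linear}
In the KP case, an integral of motion whose components of degree $0$ and $1$ in $\mc W/\partial\mc W$ vanish is zero.
\end{lemma}
\begin{proof}
Suppose that its lowest non-zero component is $\tint f_n$, with $n\geq2$. The degree $n$ part of $\mc W$ is the $n$-th symmetric power of $\F[p,q]^{m^2}$. We view it as a space of symmetric tensors with entries in $\F[p_1,q_1,\dots,p_n,q_n]$. On it, $\partial$ acts as multiplication by $\xi_J$, and the linear part of $D$ as multiplication by $\omega_J$, where $J=\{1,\dots,n\}$. So $\xi_J$ divides $\omega_Jf_n$. By Lemma \ref{lem:nonres}(b) it divides $f_n$, and the quotient is again symmetric. Thus $\tint f_n=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $\tint Df=0$, and consider first the KdV case. Since $D$ preserves $K$, the vector field defined by $S(L)=K\delta f$ is a symmetry. By Theorem \ref{thm:sym} and \eqref{eq:K}, after subtracting from $f$ a linear combination of the $h_j$ we have
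$$K\delta f=[M,L]+c\one,\qquad M\in\mf{sl}_m,\ c\in\F.$$
The left hand side vanishes at $L=\partial^N$, so $c=0$. By \eqref{eq:tri} its coefficient of $\partial^{N-2}$ is a total derivative, so $M=0$. Now apply Lemma \ref{lem:casimir}, and recall that the kernel of $\delta$ is $\F+\partial\mc W$.

In the KP case we may assume that $f$ has no constant term. The linear part of $\tint f$ is $\sum_i\tint\tr(M_iU_i)$ for some $M_i\in\mc M$. The functional $\tint D_2f$ is an integral of motion with no constant or linear part, so it vanishes by Lemma \ref{lem:linear}. Setting all derivatives equal to zero in $D_2f$ and taking the quadratic part, we get $\sum_i\tr(M_i[U_0,U_i])=0$. Hence $M_i$ is scalar for $i\geq1$. The linear part of $\tint h_j$ is $\tint\tr U_{j-1}$. So $\tint f$ has the same linear part as a combination of the listed functionals, and Lemma \ref{lem:linear} completes the proof.
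\end{proof}

\section{Poisson structures of the matrix $N$-th KdV hierarchy}

In this section we are in the KdV case. A \emph{rational operator} is an $\mc I\times\mc I$ matrix over $\mc W((\partial^{-1}))$ whose entries are quotients of differential operators. Rational operators form an algebra, which contains all non-local Poisson structures in the sense of \cite{DSK13,DSKV14}. By \eqref{eq:tri}, $K$ is invertible in this algebra. Let $R=H^DK^{-1}$. Formula \eqref{eq:HD} shows that $\Theta(H^D)=K$, and clearly $\Theta(K)=0$. So $\Theta(R)=1$, and the automorphism $e^{c\Theta}$ of $\mc W$, which sends $L$ to $L+c$, sends $R$ to $R+c$.

\begin{theorem}\label{thm:poi}
Let $N\geq2$, $m\geq1$, and let $D$ be as in \eqref{eq:D}.
\begin{enumerate}[(a)]
\item The rational operators preserved by $D$ are exactly the operators $\phi(R)K$ with $\phi\in\F(t)$.
\item The matrix differential operators over $\mc W$ preserved by $D$ form the space $\F K$ if $m\geq2$, and the space $\F K\oplus\F H^D$ if $m=1$.
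\end{enumerate}
In particular, for $m\geq2$ every local Poisson structure for which $D$ is Hamiltonian is a multiple of $K$.
\end{theorem}

Since $D$ preserves $K$, it preserves $\Phi K$ if and only if
\begin{equation}\label{eq:rec}
D(\Phi)=[\mc D,\Phi].
\end{equation}
Let $\mc R$ be the algebra of rational solutions of \eqref{eq:rec}. It contains $R$. For a matrix $\Phi$ over $\mc W((\partial^{-1}))$, let $\Phi_0(\xi)$ be its symbol evaluated at $L=\Lambda(\partial)$. The map $\Phi\mapsto\Phi_0$ is an algebra homomorphism. The proof of the theorem rests on four lemmas.

\begin{lemma}\label{lem:invertible}
For every $c\in\F$, the operator $R+c$ is invertible in $\mc R$. Hence $\F(R)\subset\mc R$ is a field of rational functions in one variable.
\end{lemma}
\begin{proof}
It suffices to invert $R$ over $\mc W((\partial^{-1}))$ and to apply $e^{c\Theta}$. For $i,j\in I$, the operator $\partial^{-i}\circ R_{ij}\circ\partial^j$ has weight $N$. So it has order at most $N$, and its coefficient of $\partial^N$ is constant. These coefficients form the symbol of $R$ at $L=\partial^N$ and $\xi=1$, and we must show that this matrix is invertible.

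At $L=\partial^N$, in terms of symbols and with the term $\partial^{-N}\circ G$ included in $F$, we have
$$
KF=(\Delta(z^N)F)_+,\qquad H^DF=((z+\xi)^NF)_+z^N-(z+\xi)^N(Fz^N)_+.
$$
Thus $H^DF\equiv z^NKF$ modulo $\Delta(z^N)$. So $R$ acts as multiplication by $z^N$ modulo $(z+\xi)^N-z^N$, which is invertible for $\xi\neq0$.
\end{proof}

\begin{lemma}\label{lem:injective}
A solution of \eqref{eq:rec} over $\mc W((\partial^{-1}))$ with $\Phi_0=0$ is zero. Consequently, $\mc R$ is stable under all the automorphisms $e^{c\Theta}$.
\end{lemma}
\begin{proof}
Suppose that $\Phi\neq0$. Let $n\geq1$ be the lowest degree occurring in its coefficients, and let $J=\{1,\dots,n\}$. By Lemma \ref{lem:soliton}, $Y=\Phi(\xi)\amp{x_J}$ is a non-zero matrix over $\F(\Sigma^n)((\xi^{-1}))$ for suitable $X_i$, and
$$
\mc D_0(\xi+\xi_J)Y=Y(\mc D_0(\xi)+\omega_J).
$$
By Lemma \ref{lem:nonres}(a) for $n+1$ points, the matrices $\mc D_0(\xi+\xi_J)$ and $\mc D_0(\xi)+\omega_J$ have no common eigenvalue. This is a contradiction.

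Now let $\Phi\in\mc R$. Then $\Phi_0$ commutes with $\mc D_0$, so it is block diagonal by Lemma \ref{lem:generic}. Let $\mc D^j$ be the Frechet derivative of $D_j$. The operator $D_j(\Phi)-[\mc D^j,\Phi]$ solves \eqref{eq:rec}, since $[D,D_j]=0$. It vanishes at $L=\Lambda(\partial)$, since the linear part of $D_j$ is scalar on each $\mc MV_{pq}$. So it is zero. Thus $\mc R$ consists of the rational operators satisfying \eqref{eq:rec} for all elements of $\mf a$. As $e^{c\Theta}$ normalizes $\mf a$, it preserves $\mc R$.
\end{proof}

\begin{lemma}\label{lem:embed}
The algebra $\mc R$ embeds in the field $\F(\Sigma)$.
\end{lemma}
\begin{proof}
Let $\Phi\in\mc R$. We first check that $\Phi_0$ is rational in $\xi$. For each entry $\varphi$ of $\Phi$ there is a non-zero $a\in\mc K[\partial]$ such that $a\circ\varphi$ is differential. So the coefficient sequences of the operators $(\partial^i\circ\varphi)_-$, for $i$ from $0$ to the order of $a$, are linearly dependent over $\mc K$. This is expressed by the vanishing of minors, so it persists at $L=\Lambda(\partial)$. Hence $\varphi_0\in\F(\xi)$.

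Next, for $T\in\mc T$ the vector field $D$ vanishes at $L=\Lambda(\partial)+\eta T(\partial)$, where $\eta^2=0$, because $\mc D_0(0)=0$. Taking the coefficient of $\eta$ in \eqref{eq:rec}, we get
$$[\dot{\mc D}_T,\Phi_0]+[\mc D_0,\dot\Phi]=0$$
for some matrix $\dot\Phi$. The second term has zero blocks, and $\Phi_0$ is block diagonal. So the block of $\Phi_0$ commutes with that of $\dot{\mc D}_T$. By Lemma \ref{lem:variation}(b), it is a scalar function on $\Sigma$. This defines a homomorphism $\mc R\to\F(\Sigma)$, which is injective by Lemma \ref{lem:injective}.
\end{proof}

\begin{lemma}\label{lem:nonlocal}
If $m\geq2$, then $H^D$ is not a differential operator. If $m=1$, then $H^D$ is a differential operator, but $RH^D$ is not.
\end{lemma}
\begin{proof}
By \eqref{eq:HD} and \eqref{eq:beta}, the part of $H^D$ in the rows and columns of $U$ is a differential operator plus $\frac1N\ad U\circ\partial^{-1}\circ\ad U$. Its residue $\frac1N(\ad U)^2$ is non-zero for $m\geq2$.

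Let $m=1$, so that $\beta=0$ and $H^D=H_0$. Put $l=N-1$, and consider the map
$$
\mc K[\partial]^l\to\mc K^l,\qquad a\mapsto\big(a(\delta h_1),\dots,a(\delta h_l)\big),
$$
defined on row vectors. It is surjective, since the $\delta h_j$ form a unitriangular matrix. By \eqref{eq:K} it kills $\mc K[\partial]^lK$, which has codimension $l$ by \eqref{eq:tri}. So this is its kernel.

The vectors $H^D\delta h_j=D_j(L)$, $1\leq j\leq l$, are linearly independent over $\F$, as their linear parts on a primitive branch show. By the Wronskian criterion, $\mc K[\partial]^lH^D$ maps onto $\mc K^l$. Therefore $Y_1H^D+Y_2K=\one$ for some matrices $Y_1,Y_2$ over $\mc K[\partial]$.

If $RH^D$ were differential, then so would be $K^{-1}H^D=Y_1RH^D+Y_2H^D$, and also its adjoint $R$. We would get $D_1(L)=H^D\delta h_1=R(K\delta h_1)=0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poi}]
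By Lemmas \ref{lem:invertible} and \ref{lem:embed}, $\mc R$ is a finite field extension of $\F(R)$. It therefore defines a connected cover of the projective line with coordinate $R$. By Lemma \ref{lem:injective}, every translation $R\mapsto R+c$ lifts to this cover. So the finite set of its branch points in the affine line is translation invariant, hence empty. In characteristic $0$ the affine line has no non-trivial connected unramified finite cover. Thus $\mc R=\F(R)$, which proves (a).

Suppose that $\phi(R)K$ is a differential operator. Then so is $\Theta^n(\phi(R)K)=\phi^{(n)}(R)K$ for every $n$. It vanishes for large $n$, because $\Theta$ is locally nilpotent on $\mc W$. So $\phi$ is a polynomial. Its derivatives span all polynomials of degree at most $\deg\phi$, so $R^iK$ is differential for $0\leq i\leq\deg\phi$. Part (b) now follows from Lemma \ref{lem:nonlocal}.
\end{proof}

\begin{example}[$\mc W_{2,m}$: the matrix KdV equation]
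For $L=\partial^2+U$ and $D=D_3$ the equation is $4U_t=U'''+3UU'+3U'U$. Regard it as a system in the $m^2$ entries of $U$. Its symmetries are spanned by $D_1,D_3,D_5,\dots$ and the flows $U_\tau=[M,U]$. Its integrals of motion are spanned by $\tint1$, the $\tint u_{ab}$, and $\tint h_3,\tint h_5,\dots$. For $m\geq2$ its only local Poisson structure, up to a factor, is $\{u_{ab}{}_\lambda u_{cd}\}=\delta_{ad}\delta_{bc}\lambda$.
\end{example}

\begin{remark}
Theorem \ref{thm:poi}(b) does not extend to the KP case. The algebras $\mc W^\infty_{N,m}$, $N\geq1$, are all isomorphic, and their first AGD structures give infinitely many local Poisson structures of different weights for the same hierarchy. We do not classify the Poisson structures in that case.
\end{remark}

\end{document}
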